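# A Stirling formula for exponential functionals of Lévy processes, with sharp regularity, tail and large-time results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patie and Savov expressed the Mellin transform $M$ of the exponential functional of a Lévy process through the Wiener–Hopf factors, and found its polynomial order of decay on vertical lines. We eliminate the factors. For every Lévy process we determine $|M|$ up to multiplicative constants from the characteristic exponent alone, and we characterise exponential decay in terms of the Lévy triplet. We deduce the exact smoothness of the law, and the Cramér asymptotics of the density without the previous technical assumptions. We also remove Spitzer's condition from the large-time limit theorem.

## 1. Introduction

### 1.1 Setting

Let $\xi$ be a real Lévy process killed at rate $q\ge0$, with lifetime $\zeta$. Write $\mathbb E[e^{iu\xi_t};t<\zeta]=e^{-t\psi(u)}$ and $\Psi(iu)=-\psi(u)$, where
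$$\psi(u)=q-i\gamma u+\tfrac12\sigma^2u^2+\int(1-e^{iuy}+iuy1_{|y|<1})\,\Pi(dy).$$
We exclude the deterministic case $q=\sigma=0$, $\Pi=0$. Put $I=\int_0^\zeta e^{-\xi_s}ds$.

We use the following results from [PS, Theorems 2.1, 2.4(1), 4.1]. The Wiener–Hopf factorisation reads $\Psi(z)=-\phi_+(-z)\phi_-(z)$, where the ladder height exponents $\phi_\pm$ are Bernstein functions. For any Bernstein function $\phi$, the Bernstein-gamma function
$$W_\phi(z)=\lim_{n\to\infty}\frac{\phi(n)^z}{\phi(z)}\prod_{j=1}^n\frac{\phi(j)}{\phi(j+z)}\tag{1}$$
is holomorphic and zero-free on $\Re z>0$. It satisfies $W_\phi(z+1)=\phi(z)W_\phi(z)$, and this recurrence extends it to the left. Let
$$M(z)=\frac{\Gamma(z)\,W_{\phi_-}(1-z)}{W_{\phi_+}(z)},\qquad \Re z\in\mathcal A:=\{a>0:\ \phi_-(1-a)\text{ is finite and positive}\}.$$
The interval $\mathcal A$ contains $(0,1)$, and $M$ solves $M(z+1)=-zM(z)/\Psi(-z)$.

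We have $I<\infty$ a.s. if and only if $\phi_-(0)>0$. In that case $1\in\mathcal A$ and $\mathbb EI^{z-1}=\phi_-(0)M(z)$. The law of $I$ is then absolutely continuous. We write $f$ for its density and $F$ for its distribution function.

Call $\xi$ *exceptional* if $\sigma=0$, $\Pi(\mathbb R)<\infty$ and its drift $d$ is positive. Put $N=(q+\Pi(\mathbb R))/d$ in that case, and $N=\infty$ otherwise.

### 1.2 The best previous results

See [MS3] for a recent survey.

* **Decay.** By [PS, Theorem 2.3], $|M(a+ib)|$ is a power of $|b|$, up to a factor $|b|^{o(1)}$, when $\xi$ is exceptional. Otherwise it decays faster than every power. That theorem also gives sufficient conditions on $\phi_\pm$ for exponential decay. Stirling formulas for a single $W_\phi$ were proved in [PS] and refined in [BS, MS1]. They describe $M$ in terms of $\phi_\pm$, which are rarely explicit.
* **Regularity.** By [PS, Theorem 2.4], $F\in C^{\lceil N\rceil-1}$, with sharpness illustrated by an example. Sufficient conditions on $\phi_\pm$ for analyticity in a sector appear in [PS, MS1].
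* **Tails.** Under Cramér's condition, [PS, Theorem 2.11] gives the asymptotics of $f^{(n)}$ for $n\le\lceil N\rceil-2$. It assumes a second moment condition and a quantitative "weak non-lattice" condition.
* **Large times.** For oscillating $\xi$, [PS, Theorem 2.20] gives a limit theorem for $I_t=\int_0^te^{-\xi_s}ds$, extending [LX, PPS]. It assumes Spitzer's condition $\mathbb P(\xi_t<0)\to\rho\in[0,1)$. See [MS2, §2.4] for a review.

### 1.3 New results

With principal logarithms, define for almost every real $u$
$$G(u)=\operatorname{Log}(iu)-\operatorname{Log}\psi(-u),\qquad \theta(u)=\Im G(u)=\tfrac\pi2\operatorname{sgn}u+\arg\psi(u).$$
The function $\theta$ is odd, and $0\le\theta\le\pi$ on $(0,\infty)$. Put
$$\Theta(b)=\int_0^{|b|}\theta(u)\,du,\qquad\Theta_*=\liminf_{b\to\infty}\Theta(b)/b.$$

**Theorem 1 (main theorem).**

(a) For $0<\Re z<1$,
$$\frac{M'(z)}{M(z)}=\frac\pi2\int_{\mathbb R}\frac{G(u)\,du}{\sin^2\pi(z-iu)}.$$

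(b) For every process and every $b\in\mathbb R$,
$$2^{-1/2}e^{-\Theta(b)}\le\frac{|M(\frac12+ib)|}{M(\frac12)}\le2^{3/2}e^{-\Theta(b)}.$$

(c) Uniformly for $b\in\mathbb R$ and $a$ in compact subsets of $\mathcal A$,
$$|M(a+ib)|\asymp\Big(\frac{1+|b|}{1+|\psi(b)|}\Big)^{a-1/2}e^{-\Theta(b)}.$$

(d) Suppose $|\psi(u)|\to\infty$ as $u\to\infty$, and let $a$ be interior to $\mathcal A$. Then, as $b\to+\infty$,
$$M(a+ib)\sim M(\tfrac12)\exp\Big(c_\psi+(a-\tfrac12)G(b)+i\int_0^bG(u)du\Big),\qquad c_\psi=\int_0^\infty\frac{2\theta(s)\,ds}{e^{2\pi s}+1}.$$

The decay can be read off the triplet using the truncated moments familiar from [Pr]. For $u>0$ let
$$H(u)=q+\sigma^2u^2+\int(1\wedge u^2y^2)\Pi(dy),\qquad D(u)=\gamma+\int y(1_{|y|<1/u}-1_{|y|<1})\Pi(dy),$$
and put $\omega(u)=H(u)/(H(u)+uD(u)^+)$.

**Theorem 2.**

(a) There is an absolute constant $c>0$ such that $c\int_0^b\omega\le\Theta(b)\le3\pi\int_0^b\omega$ for all $b>0$.

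(b) $M$ decays exponentially, that is $\Theta_*>0$, if and only if
$$\limsup_{u\to\infty}uD(u)/H(u)<\infty.\tag{2}$$

(c) If $\xi$ is exceptional, there is $C\ne0$ such that, for $a$ interior to $\mathcal A$ and $b\to+\infty$,
$$M(a+ib)\sim Cd^{-a-ib}b^{-N}K(b),\qquad K(b)=\exp\Big(\frac1d\int\log^+\big(b\wedge|y|^{-1}\big)\Pi(dy)\Big).$$
The function $K\geq1$ is slowly varying. If $\xi$ is not exceptional, then $\Theta(b)/\log b\to\infty$.

Part (c) contains the dichotomy of [PS]. The factor $K$ is analogous to one found for self-decomposable laws in [SY].

For example, suppose $\xi$ has bounded variation and positive drift. If $\Pi(|y|>r)\asymp r^{-\alpha}$ as $r\downarrow0$, with $0<\alpha<1$, then $\Theta(b)\asymp b^\alpha$. If $\Pi(|y|>r)\asymp\log(1/r)$, then $\Theta(b)\asymp\log^2b$. (The first example shows that the factor $\log|b|$ in the exponent of the last bound of [PS, Proposition 6.2] cannot be kept in general. We do not use that bound.)

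**Theorem 3 (regularity).** Assume $I<\infty$.

(a) Let $0<\alpha\le\pi$. The density $f$ extends holomorphically to $|\arg x|<\alpha$ with $\sup_{|\vartheta|<\alpha}\int_0^\infty|f(re^{i\vartheta})|^2dr<\infty$ if and only if $\int_0^\infty e^{2\alpha b-2\Theta(b)}db<\infty$. Such an $\alpha$ exists if and only if (2) holds, and the supremum of these $\alpha$ is then $\Theta_*$.

(b) For every exceptional $\xi$, $F$ is $C^{\lceil N\rceil}$ on $(0,\infty)\setminus\{1/d\}$ and is not $C^{\lceil N\rceil}$ on any neighbourhood of $1/d$. So the order $\lceil N\rceil-1$ is always optimal, including for integer $N$.

(c) If $\xi_{t_n}/t_n\to v\in(0,\infty)$ in probability along some sequence $t_n\downarrow0$, then $f$ is not real-analytic at $1/v$.

(d) There is a process for which $f$ is $C^\infty$ and nowhere analytic on $(0,\infty)$.

Call $\xi$ *lattice* if it lives on $h\mathbb Z$ for some $h>0$.

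**Theorem 4 (tails).** Suppose $\mathbb E[e^{-\kappa\xi_1};1<\zeta]=1$ for some $\kappa>0$, and $m=\mathbb E[-\xi_1e^{-\kappa\xi_1};1<\zeta]<\infty$. Let $0\le n<N$ be an integer. Then
$$f^{(n)}(x)\sim(-1)^n\kappa(\kappa+1)\cdots(\kappa+n)\,\frac{\mathbb EI^{\kappa-1}}m\,x^{-\kappa-1-n}\qquad(x\to\infty)$$
holds if and only if $\xi$ is not lattice.

This removes both extra assumptions of [PS], and gains one derivative when $N<\infty$.

Finally, let $\tau_x=\inf\{t:\xi_t<-x\}$. Let $V(x)=V([0,x])$ be the renewal function defined by $\int e^{-cx}V(dx)=1/\phi_-(c)$. Put $a_*=1+\sup\{c\ge0:\mathbb Ee^{c\xi_1}<\infty\}$.

**Theorem 5 (no Spitzer condition).** Let $\xi$ be any unkilled oscillating Lévy process. There is a measure $\nu$ on $(0,\infty)$ with $\int y^{z-1}\nu(dy)=M(z)$ for $0<z<1$. For all $x>0$, $a\in(0,a_*)$ and bounded continuous $g$,
$$\lim_{t\to\infty}\frac{\mathbb E[I_t^{-a}g(I_t)]}{\mathbb P(\tau_x>t)}=\frac1{V(x)}\int y^{-a}g(y)\,\nu(dy).$$

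## 2. Proof of Theorem 1

Any Lévy–Khintchine exponent $\chi\not\equiv0$, such as $\psi$ or $u\mapsto\phi(iu)$, satisfies
$$\sup_b\int_b^{b+1}\log^-|\chi(u)|\,du<\infty.\tag{3}$$
This is clear if $\chi$ is a polynomial. Otherwise $|\chi(u)|\ge c\int(1-\cos uy)\varrho(dy)$ for some probability $\varrho$ with compact support in $\mathbb R\setminus\{0\}$, and Jensen's inequality gives (3).

Next, the Cauchy–Schwarz inequality gives
$$|\psi(b+s)-\psi(b)-\psi(s)|\le q+\sigma^2|bs|+\int|1-e^{iby}||1-e^{isy}|\Pi(dy)\le2|\psi(b)\psi(s)|^{1/2}.\tag{4}$$
Also $|\psi(s)|\le C(1+s^2)$. In particular $\int_u^{u+1}|G|=O(\log(2+|u|))$.

**Lemma 6.** Let $\phi$ be a Bernstein function and $L_\phi=W_\phi'/W_\phi$.

1. $L_\phi-\operatorname{Log}\phi$ is bounded on $\Re z\ge\varepsilon$, for each $\varepsilon>0$.
2. For $0<\Re z<1$, $\displaystyle L_\phi(z)=\frac\pi2\int_{\mathbb R}\frac{\operatorname{Log}\phi(iu)}{\sin^2\pi(z-iu)}du$.
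3. $|W_\phi(s+ib)|\asymp|W_\phi(\frac12+ib)|\,|\phi(1+ib)|^{s-1/2}$, uniformly for $b\in\mathbb R$ and $s$ in compact subsets of $\{s:\phi(s)\text{ is finite and positive}\}$.

*Proof.* The integral representation of $\phi$ gives
$$\Re\phi(s+ib)\ge\phi(s),\qquad|\phi(s+ib)-\phi(s'+ib)|\le|\phi(s)-\phi(s')|.\tag{5}$$
In particular $|\phi(ib)|\le2|\phi(s+ib)|$ for $s>0$. It also gives $|\phi^{(j)}(s+ib)|\le|\phi^{(j)}(s)|\le j!\,\phi(s)/s^j$ for $s>0$ and $j=1,2$. Hence $\ell=\operatorname{Log}\phi$ satisfies $|\ell'(z)|\le1/\Re z$ and $|\ell''(z)|\le3/(\Re z)^2$.

By (1), $L_\phi(z)=\lim_n\big(\ell(n)-\sum_{j=0}^n\ell'(z+j)\big)$. Therefore
$$L_\phi(z)-\ell(z)=\sum_{j\ge0}\big(\ell(z+j+1)-\ell(z+j)-\ell'(z+j)\big),$$
and the bound on $\ell''$ proves part 1.

Let $0<\varepsilon<\Re z<1$. Integrate $\pi^2\log W_\phi(w)/\sin^2\pi(w-z)$ around the strip $\varepsilon\le\Re w\le1+\varepsilon$. This is legitimate because $\log W_\phi$ grows at most polynomially there, by part 1. The only pole is $w=z$, with residue $L_\phi(z)$. Since $\log W_\phi(w+1)-\log W_\phi(w)=\ell(w)$, we get
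$$L_\phi(z)=\frac\pi2\int\frac{\ell(\varepsilon+iu)}{\sin^2\pi(z-\varepsilon-iu)}du.$$
Now $\frac12|\phi(iu)|\le|\phi(\varepsilon+iu)|\le C(1+|u|)$. By (3), dominated convergence as $\varepsilon\downarrow0$ proves part 2.

By (5), $|\phi(s+ib)|\asymp|\phi(1+ib)|$ on the sets in part 3. For bounded $s\ge\frac12$, part 1 gives $\partial_s\log|W_\phi(s+ib)|=\log|\phi(1+ib)|+O(1)$, which we integrate in $s$. Smaller $s$ follow from the recurrence. ∎

**Proof of (a).** We have $M'(z)/M(z)=\Gamma'(z)/\Gamma(z)-L_{\phi_+}(z)-L_{\phi_-}(1-z)$. Apply Lemma 6(2) to $\phi(z)=z$, to $\phi_+$ and to $\phi_-$, and replace $u$ by $-u$ in the last integral. The three kernels then coincide.

The numbers $\phi_+(iu)$, $\phi_-(-iu)$ and their product $\psi(-u)$ all have non-negative real part. Hence $\operatorname{Log}\phi_+(iu)+\operatorname{Log}\phi_-(-iu)=\operatorname{Log}\psi(-u)$ almost everywhere, which gives (a).

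**Proof of (b).** Let $k(s)=\pi/(2\cosh^2\pi s)$, a probability density. By (a),
$$\frac d{db}\log M(\tfrac12+ib)=i\,(k*G)(b).\tag{6}$$
Let $b\ge0$. Take real parts, integrate, and use that $\theta$ is odd. This gives
$$\log\frac{|M(\frac12+ib)|}{M(\frac12)}=-\int_0^\infty\theta(u)w_b(u)du,$$
where
$$w_b(u)=\tanh\pi u-\tfrac12\tanh\pi(u+b)-\tfrac12\tanh\pi(u-b)=\frac{\tanh\pi u\,\sinh^2\pi b}{\cosh^2\pi u+\sinh^2\pi b}\in[0,1].$$
We have $\pi\int_x^\infty w_b=\frac12\log(1+\sinh^2\pi b/\cosh^2\pi x)$. Hence
$$\pi\int_b^\infty w_b\le\tfrac12\log2,\qquad\pi\int_0^b(1-w_b)\le\pi b-\log\cosh\pi b+\tfrac12\log2\le\tfrac32\log2.$$
Since $0\le\theta\le\pi$, this proves (b).

**Proof of (c).** Let $P(b)=|\phi_+(1+ib)\phi_-(1-ib)|$. By Lemma 6(3) and (b), it suffices to show that $P(b)\asymp1+|\psi(b)|$.

The lower bound follows from $|\phi(1+ib)|\ge\max(\phi(1),|\phi(ib)|/2)$. For the upper bound, Lemma 6(1) and 6(2) give $\log P(b)=(k*\log|\psi|)(b)+O(1)$. By (4), $|\psi(b+s)|\le C(1+|\psi(b)|)(1+s^2)$. So $\log P(b)\le\log(1+|\psi(b)|)+O(1)$.

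**Proof of (d).** We first show that
$$\int e^{-|s|}|G(b+s)-G(b)|\,ds\to0\qquad(b\to\infty).\tag{7}$$
On $|s|\le|\psi(b)|^{1/4}$, both $\psi(b+s)/\psi(b)$ and $(b+s)/b$ tend to $1$ uniformly, by (4). On the complement, $|\psi(b)|+|\psi(b+s)|\le Cs^4$. There (3) shows that the integral of $|G(b+\cdot)-G(b)|$ over a unit interval at $s$ is $O(\log(2+|s|))$. This proves (7).

The kernel in (a) has integral $1$. So (7) gives $(M'/M)(a+ib)=G(b)+o(1)$, locally uniformly in $a\in(0,1)$.

Next, $k-\delta_0$ is the distributional derivative of $-\operatorname{sgn}(s)/(e^{2\pi|s|}+1)$. Therefore
$$\int_0^b(k*G-G)=B(b)-B(0),\qquad B(b)=\int_0^\infty\frac{G(b+s)-G(b-s)}{e^{2\pi s}+1}ds.$$
Here $B(0)=ic_\psi$, and $B(b)\to0$ by (7). Together with (6), this proves (d) for $a\in(0,1)$.

By (c), the functions $w\mapsto M(w+ib)e^{-(w-1/2)G(b)}/M(\frac12+ib)$ are locally uniformly bounded, for large $b$, on the open strip over $\mathcal A$. They tend to $1$ on $(0,1)$. By Vitali's theorem they tend to $1$ on the whole strip. ∎

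## 3. Proof of Theorem 2

**(a)** For $u>0$ write $i\psi(u)=X+iR$, so that $\theta=\arg(X+iR)$. Put $S=H+uD^+$. The Lévy–Khintchine formula gives $0\le R\le2H$ and $|X-uD|\le H$. Moreover $R>0$ almost everywhere.

If $uD\le2H$, then $\omega\ge\frac13$, so $\theta\le3\pi\omega$. Otherwise $X\ge S/3$, so $\theta\le R/X\le6\omega$. This proves the upper bound.

For the lower bound, note that $\theta\ge R/(R+X^+)\ge R/(3S)$. Let $u\le v\le2u$. Then $H(u)\le H(v)\le4H(u)$, and
$$|D(v)-D(u)|\le v\int_{|y|<1/u}y^2\Pi(dy)\le 2H(u)/u.$$
Consequently
$$S(u)\le3S(v),\qquad S(v)\le8S(u),\qquad\omega(u)\le8\omega(v).\tag{8}$$
There is an absolute $c_0>0$ with $2\int_{1/2}^1(1-\cos st)ds\ge c_0(1\wedge t^2)$ for all $t$. Hence $\frac2v\int_{v/2}^vR\ge c_0H(v)$, and so
$$\omega(v)\le\frac{18}{c_0v}\int_{v/2}^v\theta(u)du.$$
Integrating over $v\in(0,b)$ gives $\int_0^b\omega\le18c_0^{-1}(\log2)\,\Theta(b)$.

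**(b)** Condition (2) says that $\liminf_{u\to\infty}\omega(u)>0$. By (a), this implies $\Theta_*>0$.

Conversely, suppose $\omega(u_n)\to0$ with $u_n\to\infty$. Iterating (8) gives $\omega(su_n)\to0$ for each $s\in(0,1]$. By (a) and dominated convergence, $\Theta(u_n)/u_n\to0$.

**(c)** In the exceptional case $\psi(-u)=idu+dN-\int e^{-iuy}\Pi(dy)$. So, as $u\to\infty$,
$$iG(u)=-i\log d-\frac Nu+\frac1{d\,u}\int e^{-iuy}\Pi(dy)+O(u^{-2}).$$
The difference $\int_1^be^{-iuy}\frac{du}u-\log^+(b\wedge|y|^{-1})$ is bounded uniformly in $b\ge1$ and $y\ne0$. For each $y$ it converges as $b\to\infty$. Dominated convergence and Theorem 1(d) give the asymptotic formula. The function $K$ is slowly varying because $0\le\log(K(sb)/K(b))\le d^{-1}\Pi(|y|<1/b)\log s$ for $s,b\ge1$.

If $\xi$ is not exceptional, it suffices by (a) to show that $1/(u\omega(u))=1/u+D(u)^+/H(u)\to0$. If $\sigma>0$ or $\Pi(\mathbb R)=\infty$, then $H\to\infty$, while $|D(u)|\le|D(1/\varepsilon)|+\varepsilon H(u)$ for $u>1/\varepsilon$. In the remaining case $H\to q+\Pi(\mathbb R)>0$, while $D$ tends to the drift, which is non-positive. ∎

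## 4. Proof of Theorem 3

For $v>0$ let $p(y)=(e^y/v)^{1/2}f(e^y/v)$. This function has small exponential moments on both sides, and
$$\hat p(b):=\int e^{iby}p(y)dy=\phi_-(0)\,v^{ib}M(\tfrac12+ib).$$

**(a)** Take $v=1$. The stated property of $f$ says that $p$ belongs to the Hardy space $H^2$ of the strip $|\Im y|<\alpha$. By the Paley–Wiener theorem this is equivalent to $e^{\alpha|b|}\hat p\in L^2$. Now apply Theorem 1(b).

The integral converges if $\alpha<\Theta_*$. It diverges if $\alpha>\Theta_*$, because $\Theta$ is Lipschitz. Theorem 2(b) completes the proof.

**(b)** Let $n=\lceil N\rceil$ and $T(y)=\mathbb P(I>e^y)$. By Theorems 1(c) and 2(c), $|\mathbb EI^{ib}|\asymp b^{-N}K(b)$ for large $b$. So $T$ has bounded continuous derivatives up to order $n-1$.

Decompose at the first jump or at the killing time, whichever comes first. This gives $I-1/d\overset{law}=B(Y-1/d)$ with $B,Y$ independent, where
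$$\mathbb P(B\le t)=t^N\quad(0\le t\le1),\qquad dN\,\mathbb P(Y>x)=\int\mathbb P(I>xe^s)\Pi(ds)\quad(x>0).$$
Conditioning on $Y$ gives $(x-1/d)f(x)=N(\mathbb P(Y>x)-\mathbb P(I>x))$ almost everywhere. This is a case of the equation of [CPY], and it can be written as
$$(e^{-y}-d)\,T'(y)=\int T(y+s)\Pi(ds)-dN\,T(y).\tag{9}$$
The right side is $C^{n-1}$. Hence $T$ is $C^n$ away from $-\log d$.

Now take $v=d$, so that $\hat p(b)\sim C'b^{-N}K(b)$ with $C'\ne0$. Choose a non-zero $\varrho\ge0$ in $C_c^\infty(1,2)$, and let $\chi(y)=\int\varrho(s)e^{isy}ds$. This is a Schwartz function all of whose moments vanish. As $\lambda\to\infty$,
$$\int p(y)\chi(\lambda y)dy=\int\varrho(s)\hat p(\lambda s)ds\sim C'\lambda^{-N}K(\lambda)\int\varrho(s)s^{-N}ds.$$
If $F$ were $C^n$ near $1/d$, then $p$ would be $C^{n-1}$ near $0$. Subtracting its Taylor polynomial would show that the left side is $o(\lambda^{-n})$. This is impossible, since $n\ge N$ and $K\ge1$.

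**(c)** Let $\lambda=1/t_n$. The hypothesis is equivalent to $\psi(\lambda s)/\lambda\to-ivs$ locally uniformly in $s$. So $G(\lambda s)\to-\log v$ locally uniformly on $(0,\infty)$. By bounded convergence and (6),
$$\Theta(2\lambda)=o(\lambda),\qquad\sup_{\lambda/2\le b\le3\lambda/2}|\hat p'(b)/\hat p(b)|\to0.\tag{10}$$

Suppose that $p$ is analytic near $[-2\delta,2\delta]$ for some $\delta>0$. We use a Gaussian (FBI) transform. Let $w(b)=e^{-\delta(b-\lambda)^2/(2\lambda)}$. The inverse Fourier transform of $w\hat p$ is
$$p_\lambda(y)=\sqrt{\frac\lambda{2\pi\delta}}\int p(x)\exp\Big(i\lambda(x-y)-\frac{\lambda(x-y)^2}{2\delta}\Big)dx.$$
For $x=s+it$ with $0\le t\le\delta$, the exponential has modulus at most $\exp(-\lambda t/2-\lambda(s-y)^2/(2\delta))$. Replace $[-2\delta,2\delta]$ by the other three sides of a thin rectangle in the upper half-plane. This shows that $p_\lambda=O(e^{-c\lambda})$ on $[-\delta,\delta]$ for some $c>0$.

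Hence $\delta\|p_\lambda\|_2\le\|yp_\lambda\|_2+O(e^{-c\lambda})$. On $[\lambda/2,3\lambda/2]$ we have $|w'|\le\delta w/2$. Outside this interval $w$ and $w'$ are exponentially small in $L^2$, while $\hat p$ and $\hat p'$ are bounded. After decreasing $c$, Plancherel's theorem and (10) give
$$\delta\|w\hat p\|_2\le\|(w\hat p)'\|_2+O(e^{-c\lambda})\le(\delta/2+o(1))\|w\hat p\|_2+O(e^{-c\lambda}).$$
Thus $\|w\hat p\|_2=O(e^{-c\lambda})$. But Theorem 1(b) and (10) give $|\hat p|\ge e^{-o(\lambda)}$ on $[\lambda,\lambda+1]$, a contradiction.

**(d)** Choose $(v_n)_{n\ge0}$ with $0<|v_n-v_{n-1}|\le1$, such that every positive number is a limit point. Let $r_n=2^{-n^2}$, $q=1$, $\sigma=0$ and $\gamma=v_0$. For $n\ge1$, let $\Pi$ put mass $|v_n-v_{n-1}|/r_n$ at the point $r_n\operatorname{sgn}(v_{n-1}-v_n)$. This is an infinite Lévy measure, so $f\in C^\infty$ by Theorems 1(b) and 2(c).

For $\lambda_n=(r_nr_{n+1})^{-1/2}$ we have
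$$D(\lambda_n)=v_n,\qquad H(\lambda_n)/\lambda_n\le\lambda_n^{-1}+4\sqrt{r_{n+1}/r_n}\to0.$$
Since $|\psi(\lambda s)+i\lambda sD(\lambda)|\le(2+s^2)H(\lambda)$, the hypothesis of (c) holds for every $v>0$. ∎

## 5. Proof of Theorem 4

Here $I<\infty$, $m>0$ and $\mathcal A=(0,1+\kappa)$. Put $T(y)=\mathbb P(I>e^y)$, $Z(y)=e^{\kappa y}T(y)$ and $C=\mathbb EI^{\kappa-1}/m$. For $0<\Re z<\kappa$, the recurrence for $M$ gives
$$\int e^{zy}T(y)dy=\frac{\mathbb EI^z}z=\frac{\mathbb EI^{z-1}}{-\Psi(-z)}.\tag{11}$$
Inverting the transforms gives $Z=r*U$ almost everywhere, where
$$r(y)=e^{\kappa y}f(e^y),\qquad U(dy)=e^{\kappa y}\int_0^\infty\mathbb P(-\xi_t\in dy,\,t<\zeta)\,dt.$$
This is the renewal identity of [AR], in the spirit of [Go]. Note that $\int r=\mathbb EI^{\kappa-1}$ and that $r$ has small exponential moments. The measure $U$ is the potential measure of an unkilled Lévy process with mean $m$.

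Suppose first that $\xi$ is not lattice. We have $\sup_yU[y,y+1]<\infty$, and the renewal theorem [Be, Theorem I.21] says that $U(y+\cdot)$ converges vaguely to $m^{-1}$ times Lebesgue measure as $y\to+\infty$. Hence $(g*U)(y)\to m^{-1}\int g$ for every continuous $g$ with $g(y)=O(e^{-\varepsilon|y|})$.

Apply this to $g=\varrho*r$, where $\varrho$ is a smooth probability density with small support. Since $T$ is monotone, it follows that $Z(y)\to C$. It remains to prove
$$e^{\kappa y}T^{(j)}(y)\to C(-\kappa)^j\qquad(1\le j\le n+1).\tag{12}$$

If $N=\infty$, then $M$ decays rapidly, uniformly in a strip around $\Re z=\kappa$. By Cauchy's estimates, $r$ is a Schwartz function. So $Z^{(j)}=r^{(j)}*U\to0$ for $j\ge1$, which gives (12).

If $N<\infty$, we use induction. Suppose (12) holds up to some order $j<N$. Then $e^{\kappa y}T^{(j)}(y)$ is bounded on $\mathbb R$. Differentiate (9) $j$ times and multiply by $e^{\kappa y}$. The left side is $-d\,e^{\kappa y}T^{(j+1)}(y)(1+o(1))+o(1)$. By dominated convergence and $\Psi(-\kappa)=0$, the right side tends to
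$$C(-\kappa)^j\Big(\int e^{-\kappa s}\Pi(ds)-dN\Big)=C(-\kappa)^j\,d\,\kappa.$$
This proves (12) for $j+1$.

Finally, let $\xi$ live on $h\mathbb Z$, and put $b=2\pi/h$. The stated asymptotics would give $Z\to C$ by integration. That would imply $(\kappa-a)\int e^{(a-\kappa+ib)y}Z(y)dy\to0$ as $a\uparrow\kappa$. But $\Psi(-a-ib)=\Psi(-a)$, so by (11) the limit is $\phi_-(0)M(\kappa+ib)/m\ne0$. ∎

## 6. Proof of Theorem 5

In this section $\xi$ is unkilled, and $q$ is the rate of an independent exponential time $\mathbf e_q$. Hats denote Laplace transforms in time, and $\exp^*$ is the convolution exponential.

The statement does not depend on the normalisation of $\phi_\pm$. We use Fristedt's formulas ([Be, Chapter VI], [MS2, §2.2]) for the factors of $\Psi-q$:
$$\begin{aligned}\log\phi_+^q(z)&=\int_0^\infty\mathbb E[e^{-t}-e^{-qt-z\xi_t};\xi_t\ge0]\frac{dt}t,\\ \log\phi_-^q(z)&=\int_0^\infty\mathbb E[e^{-t}-e^{-qt+z\xi_t};\xi_t<0]\frac{dt}t.\end{aligned}\tag{13}$$
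Put
$$u_x(t)=\mathbb P(\tau_x>t),\qquad h_c(t)=\mathbb Ee^{c\inf_{s\le t}\xi_s}=\int_0^\infty ce^{-cx}u_x(t)dx,\qquad j_c(y)=1\wedge e^{cy}.$$
The Wiener–Hopf identity for the infimum is
$$q\hat h_c(q)=\frac{\phi^q_-(0)}{\phi^q_-(c)}=\exp\Big(-\int_0^\infty e^{-qt}\,\mathbb E[1-j_c(\xi_t)]\frac{dt}t\Big).\tag{14}$$

We will write a smoothed version of $\mathbb EI_t^{z-1}$ as a convolution of $h_{1-z}$ with a measure whose tail is negligible. This replaces the Tauberian argument of [PS].

### Step 1. A ratio limit theorem

The function $V$ is subadditive, and positive on $(0,\infty)$. It is also invariant:
$$V(x)=\mathbb E[V(x+\xi_s);\tau_x>s].\tag{15}$$
We recall the argument (cf. [CD]). The function $V_q(x)=\mathbb P(\tau_x>\mathbf e_q)/\phi_-^q(0)$ has Laplace–Stieltjes transform $1/\phi_-^q$. By (13), for $q'<q$ the ratio $\phi_-^q/\phi_-^{q'}$ is the transform of a measure dominating $\delta_0$. So $V_q\uparrow V$ as $q\downarrow0$. The Markov property gives
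$$V_q(x)=e^{-qs}\mathbb E[V_q(x+\xi_s);\tau_x>s]+O(qs/\phi^q_-(0)).$$
Since $\xi$ oscillates, $q/\phi_-^q(0)=\phi_+^q(0)\to0$. This proves (15). In particular $u_x(t)>0$ for $x>0$.

We claim that, for $x,\delta>0$ and $r\ge0$,
$$u_x(t+r)/u_\delta(t)\to V(x)/V(\delta)\qquad(t\to\infty).\tag{16}$$
We adapt a random walk argument of [BD]. Let $\sigma_0=0$ and $\sigma_{j+1}=\inf\{t>\sigma_j:\xi_t<\xi_{\sigma_j}-\delta\}$. Put $U_\delta(x)=\sum_j\mathbb P(\xi_{\sigma_j}\ge-x)$. Decomposing over the intervals $[\sigma_j,\sigma_{j+1})$ gives
$$\mathbb P(\tau_x>\mathbf e_q)\le U_\delta(x)\,\mathbb P(\tau_\delta>\mathbf e_q),\qquad u_x(t)\ge u_\delta(t)\sum_j\mathbb P(\sigma_j\le t,\ \xi_{\sigma_j}\ge\delta-x).$$
The first inequality gives $V\le V(\delta)U_\delta$. The second, with subadditivity, then gives for all $x\ge0$
$$\liminf_{t\to\infty}u_x(t)/u_\delta(t)\ge U_\delta(x-\delta)\ge V(x)/V(\delta)-1.$$

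For $s\ge r$ we have $u_x(t+r)\ge u_x(t+s)=\mathbb E[u_{x+\xi_s}(t);\tau_x>s]$. By Fatou's lemma and (15),
$$\liminf_{t\to\infty}u_x(t+r)/u_\delta(t)\ge V(x)/V(\delta)-u_x(s).$$
Letting $s\to\infty$ gives the lower bound in (16). Exchanging $x$ and $\delta$, with $r=0$, gives the upper bound.

To integrate (16) in $x$ we need a domination. Let $p_n$ be the probability that $\xi$ enters $[n,\infty)$ before $\tau_1$. The strong Markov property gives $p_{n+n'}\ge p_np_{n'}$ and $u_1(t)\ge p_nu_{1+n}(t)$.

If $\sum p_n$ were finite, $\sup_{s<\tau_1}\xi_s$ would be integrable. Since $V$ grows at most linearly, letting $s\to\infty$ in (15) would give $V(1)=0$, which is false. So $\sum p_n=\infty$, and Fekete's lemma gives $n^{-1}\log p_n\to0$. Thus $u_x(t)\le C_\varepsilon e^{\varepsilon x}u_1(t)$ for every $\varepsilon>0$. Dominated convergence now gives
$$\frac{h_c(t)}{u_x(t)}\to\frac1{\phi_-(c)V(x)}\qquad(c,x>0).\tag{17}$$

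### Step 2. A Banach algebra

This device is in the spirit of [CNW]. Let $h=h_1$. It is positive and non-increasing, and $h(t+r)\sim h(t)$ for each $r$. For signed measures on $[0,\infty)$ put
$$\|\mu\|=\sup_{t\ge0}\,(h*|\mu|)(t)/h(t).$$
This norm is submultiplicative and dominates the total variation. The measures of finite norm form a Banach algebra.

Let $\mathfrak B$ be the closure of the compactly supported measures. It consists of those $\mu$ of finite norm for which $\|\mu1_{(r,\infty)}\|\to0$ as $r\to\infty$. It is a closed subalgebra, so it is stable under $\exp^*$. By approximation,
$$(h*\mu)(t)/h(t)\to\mu([0,\infty))\qquad(\mu\in\mathfrak B).\tag{18}$$
Since $h(t-s)\le Ce^sh(t)$, every $\mu$ with $\int e^s|\mu|(ds)<\infty$ belongs to $\mathfrak B$.

For a function $w\ge0$ write $\mu_w(dt)=1_{t>1}\,\mathbb Ew(\xi_t)\,dt/t$.

**Lemma 7.** Let $0<c<1$. Then $h_c=h*\nu_c$ for some $\nu_c\in\mathfrak B$. Moreover $\mu_w\in\mathfrak B$ whenever $0\le w(y)\le e^{-c|y|}$.

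*Proof.* Let $w_0=j_c-j_1\ge0$, $\eta(dt)=\mathbb Ew_0(\xi_t)\,dt/t$ and $\nu_c=\exp^*\eta$. By (14), $h_c=h*\nu_c$. By (13), $\nu_c$ has mass $\phi_-(1)/\phi_-(c)$, which equals $\lim h_c/h$ by (17). Subtracting the contribution of $[0,r]$ gives
$$\limsup_{t\to\infty}\,\big(h*(\nu_c1_{(r,\infty)})\big)(t)/h(t)\le\nu_c(r,\infty).$$
For $r'>r$, the norm $\|\nu_c1_{(r',\infty)}\|$ is at most the supremum of this ratio over $t>r'$. Hence $\nu_c\in\mathfrak B$. Since $\eta\le\nu_c$, also $\eta\in\mathfrak B$.

Let $w_n(y)=\mathbb Ew_0(y+\xi_n)$. For $t\geq r\ge1$,
$$\int_r^th(t-s)\,\mathbb Ew_0(\xi_{s+n})\frac{ds}s\le(n+1)\int_{r+n}^{t+n}h(t+n-s)\,\eta(ds)\le(n+1)\|\eta1_{(r,\infty)}\|\,h(t).$$
So $w_*=\sum_{n\ge0}(n+1)^{-3}w_n$ satisfies $\mu_{w_*}\in\mathfrak B$. It remains to show that $w_*(y)\ge c'e^{-c|y|}$ for some $c'>0$. For $y\le-1$ the term $w_0$ suffices.

Let $y>-1$. We have $\mathbb Ee^{-c\xi_1/2}>1$. Otherwise $e^{-c\xi_t/2}$ would be a positive supermartingale, and $\xi$ would be bounded below. Choose $R$ such that $A=\mathbb E[e^{-c\xi_1/2};|\xi_1|\le R]>1$. By Jensen's inequality, the law
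$$Q(dx)=A^{-1}e^{-cx/2}1_{|x|\le R}\,\mathbb P(\xi_1\in dx)$$
has negative mean.

By Wald's identity and Markov's inequality, a $Q$-random walk started at $y$ enters $[-1-R,-1]$ within $C(y+2)$ steps with probability at least $\frac12$. On such a path, stopped on entry, the likelihood ratio of the walk $(y+\xi_n)$ to the $Q$-walk is at least $e^{-c(y+1+R)/2}$. The function $w_0$ has a positive minimum on $[-1-R,-1]$. Therefore $w_*(y)\ge c''(y+2)^{-3}e^{-cy/2}$, which suffices. ∎

### Step 3. Moments

Fix $z\in(0,1)$. Let $c=1-z$ and $Y(t)=\mathbb EI_t^{z-1}$, a non-increasing function.

We use the Malmstén formula of Berg and Hirsch–Yor [PS, Theorem 4.7(1)]. If $\log(\phi(s)/\phi(1))=\int_{(0,\infty)}(e^{-y}-e^{-sy})\varrho(dy)$, then
$$\log W_\phi(z)=(z-1)\log\phi(1)+\int\Big((z-1)e^{-y}-\frac{e^{-y}-e^{-zy}}{1-e^{-y}}\Big)\varrho(dy).$$
Insert this and (13) into $q\hat Y(q)=\phi_-^q(0)\Gamma(z)W_{\phi_-^q}(1-z)/W_{\phi_+^q}(z)$; compare the integral representations in [MS2]. The two half-lines combine to give
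$$q\hat Y(q)=\Gamma(z)\exp\int_0^\infty\Big((1-z)e^{-t}-e^{-qt}\,\mathbb E[1-J(\xi_t)]\Big)\frac{dt}t,\tag{19}$$
where $J(y)=(1-e^{-zy})/(1-e^{-y})$ and $J(0)=z$.

Let $w=j_c-J$. It is continuous, with $w(0)=1-z$ and
$$w(y)=e^{-zy}\frac{1-e^{-cy}}{1-e^{-y}}\quad(y>0),\qquad w(y)=e^{y}\frac{1-e^{cy}}{1-e^{y}}\quad(y<0).$$
So $0\le w(y)\le e^{-z|y|}$, and $\mu_w\in\mathfrak B$ by Lemma 7.

By monotone convergence in (13) and in the Malmstén formula, $\hat Y(q)/\hat h_c(q)\to C_z:=M(z)\phi_-(c)$ as $q\downarrow0$. Divide (19) by (14) and use Frullani's integral for $1/(1+q)$. This gives
$$\frac{\hat Y(q)}{1+q}=C_z\,\hat h_c(q)\exp\int_0^\infty(e^{-qt}-1)\beta(t)\frac{dt}t,\qquad\beta(t)=e^{-t}-\mathbb Ew(\xi_t).$$

Since $\beta(0+)=z>0$, we can choose $t_0>0$ with $\beta>0$ on $(0,t_0]$. The factor coming from $(0,t_0]$ is the transform of an infinitely divisible law with bounded jumps. This law has all exponential moments, so it lies in $\mathfrak B$. The remaining factor is a constant times the transform of $\exp^*(1_{t>t_0}\beta(t)dt/t)\in\mathfrak B$.

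The whole exponential is thus the transform of an element of $\mathfrak B$ with total mass $1$. By (18) and Lemma 7,
$$\tilde Y(t):=\int_0^tY(t-s)e^{-s}ds\sim C_zh_c(t).$$
Monotonicity of $Y$ gives
$$(1-e^{-t})Y(t)\le\tilde Y(t),\qquad\tilde Y(t+r)\le e^{-r}\tilde Y(t)+Y(t).$$
Letting $t\to\infty$ and then $r\to\infty$ shows that $Y(t)\sim C_zh_c(t)$. By (17),
$$\frac{\mathbb EI_t^{z-1}}{u_x(t)}\to\frac{M(z)}{V(x)}\qquad(0<z<1).\tag{20}$$

### Step 4. Conclusion

Apply the continuity theorem for moment generating functions to the tilted laws of $\log I_t$. By (20), this gives the measure $\nu$ and proves the theorem for $a\in(0,1)$.

Now let $1\le a<a'<a_*$. The Markov property at time $1$ gives
$$\mathbb EI_t^{-a'}\le\mathbb E\big[I_1^{-(a'-\varepsilon)}e^{\varepsilon\xi_1}\big]\,\mathbb EI_{t-1}^{-\varepsilon}.$$
By [PS, Theorem 2.18], $\mathbb EI_1^{-s}<\infty$ for $0<s<a_*$. Since $a_*>1$, $\xi_1$ has a positive exponential moment. Hölder's inequality therefore makes the first factor finite for small $\varepsilon$. The second factor is $O(u_x(t))$, by (20) and (16). This gives the uniform integrability near $0$ needed to pass from exponents in $(0,1)$ to $a$. ∎
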